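\documentclass[reqno]{amsart}
\usepackage{amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sym}{\ensuremath{\mathit{Sym}}}
\newcommand{\QSym}{\ensuremath{\mathit{QSym}}}
\newcommand{\NSym}{\ensuremath{\mathit{NSym}}}
\newcommand{\ot}{\otimes}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bpi}{\bar\pi}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Mat}{Mat}

\title{Towers of algebras of dimension $n!$ and Hecke algebras}
\author{Claude}
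\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Lam and Li proved that a tower of algebras $\bigoplus_{n\ge0}A_n$ whose
Grothendieck groups are graded dual Hopf algebras has $\dim A_n=r^nn!$. For $r=1$
they conjectured that the Hopf algebras (weak version), and even the tower (strong
version), come from two-parameter Hecke algebras. We prove the weak version
whenever $A_2$ is semisimple or $A_3$ has a simple module of dimension greater than
one. Outside a degenerate case corresponding to $q=0$, the tower is then a Hecke
tower or one twist of the Hecke tower at $q=-1$. We also classify the towers
generated in degree two, and observe that the strong version is false.
\end{abstract}

\maketitle

\section{Introduction}

We study how much of a tower of algebras is determined by the requirement that
induction and restriction make its Grothendieck groups $K(A)$ and $G(A)$ into graded
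dual Hopf algebras. We call a tower with this property a \emph{Hopf tower};
definitions are recalled in Section~\ref{sec:towers}. Bergeron and Li \cite{BL} gave
axioms which imply the property, and Bergeron, Lam and Li \cite{BLL1} proved that
every Hopf tower satisfies
\begin{equation}\label{eq:dim}
\dim A_n=r^nn!,\qquad r=\dim A_1 .
\end{equation}

The standard examples with $r=1$ are the towers $H(a,b)$, whose algebras are
generated by elements $T_i$ subject to the braid relations and $T_i^2=aT_i+b$.
Each is isomorphic to a Hecke tower $H(q)=H(q-1,q)$ or to the nilCoxeter tower
$N=H(0,0)$. For generic $q$ one obtains the symmetric functions \Sym. For $q=0$ one
obtains the noncommutative symmetric functions \NSym\ and the quasi-symmetric
functions \QSym\ \cite{KT}. Roots of unity give an infinite family \cite{LLT}, and
$N$ gives polynomials and divided powers \cite{Kho}.

In \cite[Conjecture 6.2]{BLL2}, Bergeron, Lam and Li proposed that these are the only
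examples. The \emph{weak version} of their conjecture says that for a Hopf tower
with $r=1$ the pair $(K(A),G(A))$, with its distinguished bases, is that of some
$H(a,b)$. The \emph{strong version} says that $A$ itself is isomorphic to some
$H(a,b)$. As they noted, the weak version follows from Zelevinsky's theorem
\cite{Zel} when \emph{all} the $A_n$ are semisimple. In that setting the tower can
also be reconstructed, by the work of Kazhdan and Wenzl \cite{KW} and Davydov
\cite{Dav} on semisimple monoidal categories. We know of no earlier result on the
conjecture beyond the semisimple case.

Our main theorem replaces the equality of dimensions \eqref{eq:dim} by an
isomorphism. Its hypotheses concern only $A_2$ and $A_3$. The towers $H^-$ and $N(c)$
below are obtained from $H(-1)$ and $N$ by twisting the external multiplication, and
have the same Hopf algebras and bases.

\begin{theorem}\label{thm:main}
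Let $A$ be a Hopf tower with $\dim A_1=1$.
\begin{enumerate}
\item Suppose that $A_2$ is semisimple. Then either $A\cong H(q)$ for some
$q\ne0,-1$, or there is a morphism $H(0)\to A$, restriction along which identifies
$G(A)$ and its basis of simple modules with \Sym\ and the Schur functions, or with
\QSym\ and the fundamental quasi-symmetric functions.
\item Suppose that $A_2$ is not semisimple and that $A_3$ has a simple module of
dimension greater than one. Then $A\cong H(-1)$ or $A\cong H^-$.
\end{enumerate}
In both cases the weak version of the conjecture holds for $A$.
\end{theorem}

\begin{theorem}\label{thm:gen}
The Hopf towers with $\dim A_1=1$ which are generated in degree two are, up to
isomorphism, $H(q)$ for $q\in\C$, $H^-$, and $N(c)$ for $c\in\C^\times$. The weak
version of the conjecture holds for all of them. The strong version fails for $H^-$
and for $N(c)$ with $c\neq1$. It also fails for a semisimple tower which is not
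generated in degree two.
\end{theorem}

The last tower comes from the linearized category of crystals, which is not new
\cite{Dav,EP,AS}. The idea of extracting the Hecke relation from two idempotents in
degree three is that of \cite{KW}. Without semisimplicity, the main difficulty is to
show that the resulting map from the Hecke algebra is injective. For this we combine
a theorem of Du \cite{Du} on relative projectivity with Thoma's theorem \cite{Tho}.
At $q=0$ the map need not be injective, and we determine the simple modules directly.

We do not settle the weak version completely. It remains open for towers, not
generated in degree two, in which $A_2$ is not semisimple and all simple
$A_3$-modules are one-dimensional; see Remark~\ref{rem:open}.

\section{From towers of algebras to combinatorial Hopf algebras}\label{sec:towers}

We use the definitions of \cite{BL,BLL1}. A \emph{tower} is a sequence of
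finite-dimensional $\C$-algebras $A_n$, with $A_0=\C$, together with an associative
unital family of injective algebra homomorphisms
$\rho_{m,n}\colon A_m\ot A_n\to A_{m+n}$, such that $A_{m+n}$ is projective over
$A_m\ot A_n$ on both sides. A \emph{morphism} of towers is a sequence of algebra
homomorphisms commuting with the $\rho_{m,n}$. All algebra homomorphisms are unital.

Let $G(A)=\bigoplus G_n(A)$ and $K(A)=\bigoplus K_n(A)$ be the Grothendieck groups of
finite-dimensional modules and of projective modules. Induction gives each a product
and restriction gives each a coproduct $\Delta$. We use the same letter for a module
and its class, and put $\scal{P,M}=\dim\Hom(P,M)$. The tower is \emph{Hopf} if $G(A)$
and $K(A)$ are Hopf algebras and
\begin{equation}\label{eq:dual}
\scal{PP',M}=\scal{P\ot P',\Delta M},\qquad \scal{P,MM'}=\scal{\Delta P,M\ot M'}.
\end{equation}
If $L$ is simple with projective cover $P_L$, then $\scal{P,L}$ is the multiplicity of
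$P_L$ as a summand of $P$, and $\scal{P_L,M}$ is the multiplicity of $L$ as a
composition factor of $M$. The \emph{Cartan form} $(P,Q)=\dim\Hom(P,Q)$ on $K(A)$
satisfies $(PP',Q)=(P\ot P',\Delta Q)$. Let $\alpha\in K_1(A)$ and $\beta\in G_1(A)$ be
the classes of $A_1$.

\begin{lemma}\label{lem:basic}
Let $A$ be a Hopf tower.
\begin{enumerate}
\item $A_n$ is a free left $A_k\ot A_{n-k}$-module of rank $\binom nk$.
\item If $M\ot M'$ is a nonzero submodule or quotient of the restriction of a simple
module $L$, then $L$ is a composition factor of $MM'$.
\end{enumerate}
\end{lemma}

\begin{proof}
The class of $A_n$ is $\alpha^n$, and $\alpha$ is primitive, so
$\Delta\alpha^n=\sum_k\binom nk\alpha^k\ot\alpha^{n-k}$. A projective module is determined
by its class, which gives (1). For a submodule, (2) is Frobenius reciprocity. A
quotient of $\Res L$ is also a quotient of $\Res P_L$, and then
$\scal{P_L,MM'}=\scal{\Delta P_L,M\ot M'}>0$.
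\end{proof}

Part (1) contains \eqref{eq:dim}. \emph{From now on $A$ is a Hopf tower with
$A_1=\C$.} For $a\in A_2$ and $1\le i<n$ we write $a_i\in A_n$ for the image of
$1_{i-1}\ot a\ot1_{n-i-1}$. The elements $a_i$ and $b_j$ commute if $|i-j|>1$. The
tower is \emph{generated in degree two} if these elements generate every $A_n$.

A morphism $\phi\colon H\to A$ induces an algebra map $\phi_*\colon K(H)\to K(A)$ by
extension of scalars and a coalgebra map $\phi^*\colon G(A)\to G(H)$ by restriction.
The two maps are adjoint.

The towers $H(q)$ and $N$ are Hopf; see \cite[Section 5]{BLL2} and \cite{SY}. We recall
what we need about $H=H(q)$ for $q\ne0$ from \cite{Mat,LLT}. Let $\ell$ be the order
of $q$ if $q\neq1$ is a root of unity, and let $\ell=\infty$ otherwise. Write
$S^\lambda$ for the Specht modules. The map
$P\mapsto\sum_\lambda\scal{P,S^\lambda}s_\lambda$ embeds $K(H)$ in \Sym\ as a Hopf algebra.
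It sends the Cartan form to the Hall inner product and $H_n$ to $p_1^n$, and
\begin{equation}\label{eq:KH}
K(H)\ot\Q=\Q[\,p_m:\ell\nmid m\,].
\end{equation}
If $\lambda$ is an $\ell$-core, then $S^\lambda$ is simple and projective, and its block is
a matrix algebra. This applies to every $\lambda\vdash n$ when $n<\ell$.

Finally we define the twisted towers, imitating Zhang's twist of a graded algebra
\cite{Zha}. If $\sigma$ is an automorphism of a Hopf tower which fixes the class of
every simple module, then $a\ot b\mapsto\rho_{m,n}(a\ot\sigma^mb)$ is another external
multiplication on the same algebras. It induces the same operations on the
Grothendieck groups, so it defines a Hopf tower. Let $N(c)$ be the twist of $N$ by
$T_i\mapsto cT_i$, and let $H^-$ be the twist of $H(-1)$ by $T_i+1\mapsto-(T_i+1)$. The
latter automorphism is the usual involution $T_i\mapsto q-1-T_i$. It acts on
$K(H(-1))$ by $s_\lambda\mapsto s_{\lambda'}$, which is the identity on $\Q[p_1,p_3,\dots]$.
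So it fixes all projective and all simple classes.

\section{From towers of algebras to Hecke algebras}\label{sec:rel}

The algebra $A_2$ is $\C\times\C$ or $\C[x]/(x^2)$. We look for a braid relation in each
case.

Suppose first that $A_2=\C\times\C$, with primitive idempotents $\pi$ and $\bpi=1-\pi$.
The class of $A_3\pi_j$ is the product, in some order, of $\alpha$ and $A_2\pi$. Since
$\Delta$ is multiplicative, its restriction to either copy of $A_2$ is
$A_2\pi\oplus A_2$. The same holds for $\bpi$. Hence for $i,j\in\{1,2\}$,
\begin{equation}\label{eq:peirce}
\dim\pi_iA_3\pi_j=\dim\bpi_iA_3\bpi_j=2,\qquad \dim\pi_iA_3\bpi_j=\dim\bpi_iA_3\pi_j=1.
\end{equation}

\begin{proposition}\label{prop:ss}
If $A_2$ is semisimple, then $\pi_1\ne\pi_2$, and for some $q\ne-1$ there is a morphism
$\phi\colon H(q)\to A$ with $\phi(T_i)=(q+1)\pi_i-1$.
\end{proposition}

\begin{proof}
If $\pi_1\bpi_2=0$, then in $A_4$ we have $\pi_1=\pi_1\pi_2=\pi_1\pi_2\pi_3=\pi_1\pi_3$. So
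$\pi_1\bpi_3=0$, contrary to the injectivity of $\rho_{2,2}$. Thus $\pi_1\bpi_2\neq0$, and
likewise $\bpi_1\pi_2\ne0$. In particular $\pi_1\neq\pi_2$.

The element $d=(\pi_1-\pi_2)^2=\pi_1\bpi_2\pi_1+\bpi_1\pi_2\bpi_1$ commutes with $\pi_1$ and
$\pi_2$. By \eqref{eq:peirce} there are scalars with $d\pi_1\bpi_2=\mu_1\pi_1\bpi_2$ and
$d\bpi_1\pi_2=\mu_2\bpi_1\pi_2$. We have
\[
\pi_1-\pi_2=\pi_1\bpi_2-\bpi_1\pi_2,\qquad
(\pi_1-\pi_2)^3=\pi_1-\pi_2-\pi_1\pi_2\pi_1+\pi_2\pi_1\pi_2 .
\]
Take traces on the left regular module, where $\tr\pi_1=\tr\pi_2=3$. The first identity
gives $\tr\pi_1\bpi_2=\tr\bpi_1\pi_2$; call this number $s$. The second gives
$(\mu_1-\mu_2)s=0$. If $s=0$, then $\tr d^{k+1}=(\mu_1^k+\mu_2^k)s=0$ for all $k\geq0$, so $d$ is
nilpotent and $\mu_1=\mu_2=0$. In either case $\mu_1=\mu_2$, and therefore
\[
\pi_1\pi_2\pi_1-\pi_2\pi_1\pi_2=(1-\mu_1)(\pi_1-\pi_2).
\]
Choose $q\neq-1$ with $q/(q+1)^2=1-\mu_1$. The last equation is then the braid relation
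for the elements $(q+1)\pi_i-1$.
\end{proof}

Now suppose that $A_2=\C[x]/(x^2)$. By Lemma~\ref{lem:basic}, every projective
$A_n$-module is free over $\C[x_i]$, and so $\ker x_i=\im x_i$ on it. It follows that
$x_1x_2\ne0$. For otherwise, on $A_4$ we would have
$\im x_3\subseteq\ker x_2=\im x_2\subseteq\ker x_1$, and hence $x_1x_3=0$.

\begin{lemma}\label{lem:nil}
Suppose that $A_2=\C[x]/(x^2)$. There is a relation
\begin{equation}\label{eq:nil}
x_2x_1x_2-\kappa x_2=c\,(x_1x_2x_1-\kappa x_1),\qquad c\ne0,
\end{equation}
in each of the following cases.
\begin{enumerate}
\item $A_3$ has a simple module of dimension greater than one. Then $\kappa\ne0$, and
$x_1,x_2$ generate $A_3$. Moreover $\ker x_1\cap\ker x_2$, in the left regular module
$A_3$, is one-dimensional and equals the image of $x_1x_2x_1-\kappa x_1$.
\item All simple $A_3$-modules are one-dimensional, and $x_1,x_2$ generate $A_3$. Then
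$\kappa=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $6=\sum_L\dim L\cdot\dim P_L$, and each $\dim P_L$ is even. So there is one
two-dimensional simple module, which is projective, and one one-dimensional simple
module, whose projective cover has dimension two. Thus
$A_3=\Mat_2(\C)\times\C[y]/(y^2)$. By freeness we may write $x_1=X_1+y$ and $x_2=X_2+cy$,
where $c\neq0$ and $X_1,X_2$ are nonzero nilpotent matrices. Since $x_1x_2\neq0$, these
matrices have different kernels. So $\kappa=\tr X_1X_2\ne0$, and they generate
$\Mat_2(\C)$. We get $x_1x_2x_1-\kappa x_1=-\kappa y$ and $x_2x_1x_2-\kappa x_2=-\kappa cy$, and
all the claims follow.

(2) Here $A_3$ is local, with five-dimensional radical $\mathfrak m=x_1A_3+x_2A_3$. The
three-dimensional space $x_iA_3$ is spanned by the alternating words starting with
$x_i$. The nonzero ones are linearly independent, because a relation whose shortest
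word is $w$ reads $w(1-m)=0$ with $m\in\mathfrak m$. So the nonzero ones are those of
length at most three. The right ideal $x_1A_3\cap x_2A_3$ is one-dimensional, hence
killed by $\mathfrak m$. It is therefore spanned by $x_1x_2x_1$, and also by $x_2x_1x_2$.
\end{proof}

Given \eqref{eq:nil}, put $t_i=c^{1-i}x_i$ and $\kappa_i=c^{1-2i}\kappa$. Then
\begin{equation}\label{eq:t}
t_i^2=0,\qquad Y_i:=t_it_{i+1}t_i-\kappa_it_i=t_{i+1}t_it_{i+1}-\kappa_it_{i+1}.
\end{equation}
In case (2) of the lemma, $T_i\mapsto t_i$ is thus a morphism $N(c)\to A$. In case (1) the
constant $c$ is restricted.

\begin{proposition}\label{prop:minus}
In case \textup{(1)} of Lemma~\ref{lem:nil} we have $c=\pm1$. There is a morphism from
$H(-1)$ or $H^-$ to $A$ which is bijective in degrees at most three.
\end{proposition}

\begin{proof}
Suppose that $c^2\neq1$, so that $\kappa_1\ne\kappa_2$. We work in $A_4$. By \eqref{eq:t}, $t_i$ and
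$t_{i+1}$ annihilate $Y_i$ on both sides. Put
\[
z=t_1t_3,\qquad Z=zt_2z=t_1Y_2t_1=t_3Y_1t_3,\qquad R=[t_3,Y_1]+[t_1,Y_2].
\]
The two expressions for $Y_1$ give
\begin{align*}
t_1t_2t_3Y_1&=(Y_1+\kappa_1t_1)\,t_3\,(t_2t_1-\kappa_1)=Y_1t_3t_2t_1+\kappa_1[t_3,Y_1],\\
t_1t_2t_3Y_1&=t_1\,(Y_2+\kappa_2t_2)(t_1t_2-\kappa_1)=Zt_2-\kappa_1t_1Y_2 .
\end{align*}
The second computation, read backwards, gives $Y_1t_3t_2t_1=t_2Z-\kappa_1Y_2t_1$. Hence
$[Z,t_2]=\kappa_1R$. Exchanging $t_1$ and $t_3$ gives $[Z,t_2]=\kappa_2R$. So $R=0$, and
$Z=Rt_1=0$.

On the left regular module $A_4$ let $W_i=\ker t_i=\im t_i$, let $W_{ij}=W_i\cap W_j$, and
let $W=W_1\cap W_2\cap W_3$. By Lemmas~\ref{lem:basic} and~\ref{lem:nil},
\[
W_{12}=\im Y_1,\qquad W_{23}=\im Y_2,\qquad W_{13}=\im z,\qquad \ker z=W_1+W_3,
\]
with $\dim W_{12}=4$ and $\dim W_{13}=6$. By \eqref{eq:t},
\begin{equation}\label{eq:W}
(t_1t_2-\kappa_1)W_1\subseteq W_{12},\qquad (t_3t_2-\kappa_2)W_3\subseteq W_{23}.
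\end{equation}
Let $u\in W_{13}$. Since $Z=0$ we have $zt_2u=0$, so $t_2u=v_1+v_3$ with $v_i\in W_i$. Also
$t_1t_2u\in W_3$ and $t_3t_2u\in W_1$. By \eqref{eq:W} it follows that
$t_1v_3=t_1t_2u\equiv\kappa_1u$ and $t_3v_1=t_3t_2u\equiv\kappa_2u$ modulo $W$. Using \eqref{eq:W}
again,
\[
0=zt_2(v_1+v_3)\equiv\kappa_1t_3v_1+\kappa_2t_1v_3\equiv2\kappa_1\kappa_2u
\pmod{t_3W_{12}+t_1W_{23}+W}.
\]
So $W_{13}\subseteq t_3W_{12}+t_1W_{23}+W$. The equation $R=0$ says that
$t_3Y_1+t_1Y_2=Y_1t_3+Y_2t_1$. The left side has image in $W_{13}$ and the right side has
image in $W_2$. Hence $t_1W_{23}\subseteq t_3W_{12}+W$, and so $W_{13}\subseteq t_3W_{12}+W$. Since
$t_3$ kills $W\subseteq W_{12}$, the last space has dimension at most $\dim W_{12}=4$. This
is a contradiction.

Thus $c=\pm1$. Rescale $x$ so that every $\kappa_i$ equals $-1$. Then \eqref{eq:t} says that
the $t_i-1$ satisfy the relations of $H_n(-1)$. This gives a morphism from $H(-1)$ if
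$c=1$, and from $H^-$ if $c=-1$. In degrees at most three it is surjective, hence
bijective.
\end{proof}

\section{Hecke algebras with nonzero parameter}\label{sec:nonzero}

In this section $\phi\colon H\to A$ is the morphism of Proposition~\ref{prop:ss} with
$q\ne0$, or the morphism of Proposition~\ref{prop:minus}. Thus $\ell\geq3$ in the first
case and $\ell=2$ in the second. We prove that $\phi$ is an isomorphism. By
\eqref{eq:dim} it is enough to prove injectivity.

Say that $\phi$ is \emph{regular in degree $n$} if
\begin{equation}\label{eq:reg}
\Delta\phi_*P=(\phi_*\ot\phi_*)\Delta P,\qquad(\phi_*P,\phi_*Q)=(P,Q)
\end{equation}
for all $P,Q\in K_n(H)$. This holds if $\phi$ is bijective in degrees at most $n$. Call an
element of $K_n(H)\ot\Q$ \emph{decomposable} if it is a linear combination of products
of elements of lower degree.

If $\phi$ is regular in degrees less than $n$, then \eqref{eq:reg} holds for decomposable
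$P$ and $Q$. Indeed, the first identity follows from the multiplicativity of $\Delta$ and
$\phi_*$, and the second follows from the first and $(P'P'',Q)=(P'\ot P'',\Delta Q)$. By
\eqref{eq:KH}, $P$ is decomposable exactly when $\eta(P):=(P,p_n)$ vanishes, and this is
automatic if $\ell\mid n$. Recall that $p_n=\sum_{i=0}^{n-1}(-1)^is_{(n-i,1^i)}$.

\begin{lemma}\label{lem:core}
Let $4\le n\le\ell+1$ and $n\ne\ell$, and suppose that $\phi$ is regular in degrees less
than $n$. Then $\phi_n$ is injective on the block of $S^\lambda$ for every $\ell$-core
$\lambda\vdash n$.
\end{lemma}

\begin{proof}
Put $D=S^\lambda$. Its block is a matrix algebra, so it suffices to show that
$\phi_*D\neq0$. If $\lambda$ is not a hook, then $D$ is decomposable and $(\phi_*D,\phi_*D)=1$.

Every hook $(n-i,1^i)$ is an $\ell$-core, except for $i=0$ and $i=n-1$ when $n=\ell+1$.
These two exceptions give distinct one-dimensional modules, because $\ell\geq3$. So the
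hook Specht modules are simple and pairwise non-isomorphic, and their projective
covers $P_i$ satisfy $\eta(P_i)=(-1)^i$. Also $(P_i,P_k)=0$ if $i\neq k$ and one of the two
hooks is a core.

Let $D=P_j$. As $n\ge4$, we can choose $0\leq i\leq n-2$ with $j\notin\{i,i+1\}$. The elements
\[
P=P_i-(-1)^{i+j}D,\qquad Q=P_{i+1}+(-1)^{i+j}D
\]
are decomposable, and $(P,Q)=-1$. If $\phi_*D=0$, then \eqref{eq:reg} gives
$\dim\Hom(\phi_*P_i,\phi_*P_{i+1})=-1$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:low}
If $\ell\geq3$, then $\phi_n$ is bijective for all $n\le\ell$.
\end{lemma}

\begin{proof}
This is clear for $n\le2$. Let $n=3<\ell$, so that $H_3=\C\times\Mat_2(\C)\times\C$. The
matrix factor is not killed, because $\pi_1\ne\pi_2$. Let $z_+$ and $z_-$ be the images of the
units of the other two factors. The idempotents $\pi_1$ and $\bpi_1$ are obtained from
$z_+$ and $z_-$ by adding conjugate idempotents of $\Mat_2(\C)$. Since
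$\dim A_3\pi_1=\dim A_3\bpi_1$, we get $\dim A_3z_+=\dim A_3z_-$. If both vanish, then
$\Mat_2(\C)$ is a unital subalgebra of $A_3$, and $4$ divides $6$. So $\phi_3$ is injective.
For $4\le n<\ell$ we use Lemma~\ref{lem:core} and induction.

It remains to treat $n=\ell<\infty$. Every element of $K_\ell(H)$ is decomposable, so $\phi$ is
regular in degree $\ell$. Let $I=\ker\phi_\ell$. A partition $\lambda\vdash\ell$ which is not a hook
is an $\ell$-core, and $\phi_*S^\lambda\ne0$ by regularity. So $I$ annihilates $S^\lambda$.

Lemma~\ref{lem:core} applies with $n=\ell+1$, and $I\ot1\subseteq\ker\phi_{\ell+1}$. Hence $I$ also
annihilates the restrictions of the projective modules $S^{(\ell+1-j,1^j)}$ for
$1\le j\le\ell-1$. These restrictions are projective, with classes
$s_{(\ell-j+1,1^{j-1})}+s_{(\ell-j,1^j)}$. They are indecomposable modules, because $\eta$
vanishes on $K_\ell(H)$ but not on a single hook.

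We have found $p(\ell)-1$ distinct indecomposable projective modules annihilated by $I$,
where $p(\ell)$ is the number of partitions of $\ell$. By \eqref{eq:KH} there are no others.
Thus $I=0$.
\end{proof}

To pass to higher degrees we need two known results.

\begin{theorem}[Du {\cite[Theorem 3.1]{Du}}; see also \cite{Nor}]\label{thm:Du}
Let $\ell<\infty$ and $w=\lfloor n/\ell\rfloor$. Every finite-dimensional $H_n(q)$-module over $\C$
is relatively projective for the parabolic subalgebra $H_\ell(q)^{\ot w}$. That is, it is a
summand of the module induced from its restriction to this subalgebra.
\end{theorem}

\begin{theorem}[Thoma \cite{Tho}]\label{thm:Thoma}
Let $\psi\colon\Sym\to\mathbb R$ be a ring homomorphism with $\psi(p_1)=1$ and
$\psi(s_\lambda)\ge0$ for all $\lambda$. Then there are $u_i,v_i\ge0$ such that
$\psi(p_m)=\sum_iu_i^m+(-1)^{m-1}\sum_iv_i^m$ for all $m\ge2$.
\end{theorem}

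\begin{proposition}\label{prop:iso}
The morphism $\phi$ is an isomorphism.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:low} and Proposition~\ref{prop:minus}, we may assume that $\ell<\infty$,
and $\phi$ is bijective in degrees at most $\max(\ell,3)$. Regard $A_n$ as a left
$H_n$-module. By Lemma~\ref{lem:basic} it is free over
$A_\ell^{\ot w}\cong H_\ell^{\ot w}$, where $w=\lfloor n/\ell\rfloor$. By Theorem~\ref{thm:Du} it is
therefore a \emph{projective} $H_n$-module. Its class $a_n\in K_n(H)\subseteq\Sym$ is Schur
positive, and Lemma~\ref{lem:basic} gives
\[
\Delta a_n=\sum_k\binom nk\,a_k\ot a_{n-k}.
\]
So the formula $\psi(f)=(f,a_n)/n!$, for $f$ of degree $n$, defines a homomorphism as in
Theorem~\ref{thm:Thoma}. Since $\phi_3$ is bijective, $a_3=p_1^3$ and $\psi(p_3)=0$. This
forces all the $u_i$ and $v_i$ to vanish. Hence $\psi(p_m)=0$ for all $m\geq2$, and
$a_n=p_1^n$. Thus $A_n$ is isomorphic to the regular $H_n$-module. In particular it is
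faithful, and $\phi_n$ is injective.
\end{proof}

\section{Hecke algebras with parameter zero}\label{sec:zero}

Now let $\phi\colon H(0)\to A$ be the morphism of Proposition~\ref{prop:ss} with $q=0$. By
\cite{KT}, $G(H(0))=\QSym$ and $K(H(0))=\NSym$. We index the simple $H_n(0)$-modules by
words $I$ of length $n-1$ in the letters $+$ and $-$. The generator $T_i+1$ acts by $1$
if the $i$th letter is $+$, and by $0$ otherwise. The class of this module is the
fundamental function $F_I$ whose descents are the positions of the letter $-$. Its
projective cover is the ribbon function $R_I$. The $F_I$ multiply by shuffling
permutations with the given descent sets.

Put $\ch=\phi^*\colon G(A)\to\QSym$. For a module $L$, the coefficient of $F_I$ in $\ch L$ is
$\scal{\phi_*R_I,L}\geq0$. We call the words occurring in $\ch L$ the \emph{weights} of $L$.

Say that $A$ is \emph{of type \QSym\ up to degree $n$} if, in degrees at most $n$, the map
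$\ch$ is multiplicative and sends the simple modules bijectively to the $F_I$. Define
\emph{type \Sym} in the same way, with the Schur functions in place of the $F_I$. In
type \Sym\ the algebras concerned are semisimple, because the squares of the
dimensions of the simple $A_k$-modules add up to $k!$.

\begin{lemma}\label{lem:three}
Up to degree three, $A$ is of type \Sym\ or of type \QSym.
\end{lemma}

\begin{proof}
Put $Q_I=\phi_*R_I$. Then $A_3$ is the direct sum of the four modules $Q_I$, and
\begin{align*}
A_3\pi_1&=Q_{++}+Q_{+-},& A_3\bpi_1&=Q_{--}+Q_{-+},\\
A_3\pi_2&=Q_{++}+Q_{-+},& A_3\bpi_2&=Q_{--}+Q_{+-}.
\end{align*}
So $\dim Q_{+-}=\dim Q_{-+}$. These two modules are nonzero. For otherwise $\phi_3$ would
factor through the two one-dimensional blocks of $H_3(0)$, on which $T_1=T_2$.

Now apply \eqref{eq:peirce} to $\pi_i$ and $\bpi_j$, in both orders, with $i\ne j$. We find
that $(Q_{+-},Q_{+-})=(Q_{-+},Q_{-+})=1$, and that $(Q_I,Q_J)=0$ if $I\neq J$ and one of $I,J$
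is $++$ or $--$. The remaining cases of \eqref{eq:peirce} show that all other $(Q_I,Q_J)$
equal $1$. Hence the $Q_I$ are indecomposable, and
\[
\ch Q_{++}=F_{++},\qquad\ch Q_{--}=F_{--},\qquad\ch Q_{+-}=\ch Q_{-+}=F_{+-}+F_{-+}=s_{21}.
\]
The four modules displayed first are the products of simple modules of degrees one
and two, so $\ch$ is multiplicative in degree three. If $Q_{+-}\not\cong Q_{-+}$, the simple
modules have the four characters $F_I$. Otherwise they have characters $s_3$, $s_{21}$
and $s_{111}$.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $n\ge4$. If $A$ is of either type up to degree $n-1$, then $\ch$ is multiplicative in
degree $n$.
\end{lemma}

\begin{proof}
Let $S,S'$ be simple modules of positive degrees adding up to $n$, and put
$f=\ch S\cdot\ch S'$. Since $\ch$ is a coalgebra map and is multiplicative in lower degrees,
$\ch(SS')-f$ is primitive. The primitive elements of \QSym\ in degree $n$ are the
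multiples of $p_n=\sum_I(-1)^{\operatorname{des}I}F_I$, where $\operatorname{des}I$ is the number of
descents. As $\ch(SS')$ has nonnegative coefficients, it suffices to show that $f$ omits
a descent set of even size and one of odd size.

If the empty descent set occurs in $f$, then $f=h_ah_b$. A shuffle of two increasing
words has no decreasing subword of length three, so $\{1,2\}$ is omitted.

If $\{1\}$ occurs in $f$, then one factor of $f$ is some $h_a$, and the other is $h_b$, or
$s_{(b-1,1)}$, or the fundamental function with descent set $\{1\}$. So we are shuffling an
increasing word with words that have at most one descent. No decreasing subword of
length four can arise, and $\{1,2,3\}$ is omitted.
\end{proof}

\begin{lemma}\label{lem:sym}
Let $n\ge4$. If $A$ is of type \Sym\ up to degree $n-1$, then it is so up to degree $n$.
\end{lemma}

\begin{proof}
Let $\bh_k=\phi_*R_{+\cdots+}$ and $\be_k=\phi_*R_{-\cdots-}$ in $K_k(A)$. For a composition
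$\gamma$, let $\bh_\gamma$ and $\be_\gamma$ be the corresponding products. For $k\le n$,
equation \eqref{eq:dual} and Lemma~\ref{lem:mult} give
\[
\dim\bh_k=\scal{\bh_k,\beta^k}=\scal{R_{+\cdots+},p_1^k}=1 .
\]
So the module $\bh_k$ has character $h_k$. It follows that for compositions $\gamma,\delta$ of
$n$, the module $\bh_\gamma$ has character $h_\gamma$, and
\begin{equation}\label{eq:eh}
(\be_\delta,\bh_\gamma)=(e_\delta,h_\gamma).
\end{equation}

Let $L$ be a simple $A_n$-module. We first show that $\ch L$ is symmetric. Its coefficient
at the monomial quasi-symmetric function indexed by $\gamma$ is $\scal{\bh_\gamma,L}$. By
hypothesis $K(A)$ is commutative in degrees less than $n$. So $\bh_\gamma$ is unchanged by
permuting $\gamma$ if $\gamma$ has at least three parts.

Let $a+b=n$ with $a\ne b$. Each $\be_k$ is $\pm\bh_k$ plus products of elements of lower
degree, so $[\be_a,\be_b]=\pm[\bh_a,\bh_b]$. If this element paired nontrivially with $L$, then
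$P_L$ would be a summand of $\bh_a\bh_b$ or $\bh_b\bh_a$, and also of $\be_a\be_b$ or
$\be_b\be_a$. By \eqref{eq:eh} we would have $(e_ae_b,h_ah_b)>0$, which is false because
$\max(a,b)\ge3$.

We may therefore write $\ch L=\sum m_\lambda s_\lambda$ with integers $m_\lambda$. Among the partitions
that occur, let $\lambda$ be maximal and $\nu$ minimal in dominance order. By the
triangularity of the Kostka matrix, $\scal{\bh_\lambda,L}=m_\lambda$ and
$\scal{\be_{\nu'},L}=m_\nu$. So these numbers are positive, and they are the multiplicities of
$P_L$ in $\bh_\lambda$ and $\be_{\nu'}$. By \eqref{eq:eh},
$(e_{\nu'},h_\lambda)\ge m_\lambda m_\nu>0$, which forces $\lambda\le\nu$. As this holds for all choices of
$\lambda$ and $\nu$, only one partition occurs. Since $(e_{\lambda'},h_\lambda)=1$, we have
$m_\lambda=1$, and no other simple module has character $s_\lambda$. Every $\lambda$ arises,
because $\ch\beta^n=p_1^n$.
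\end{proof}

Write $I^-$ for the word $I$ without its last letter. Write $U\prec I$ if $U$ is obtained by
deleting one letter of $I$. The shuffle rule gives
\begin{equation}\label{eq:pieri}
F_U\,p_1=\sum_{I\succ U}F_I,
\end{equation}
where each word occurs once. We also use the following observation.
\begin{quote}
$(*)$ If $I\ne J$, $I^-\prec J$ and $J^-\prec I$, then $I$ and $J$ end in different letters. If
moreover $I^-\ne J^-$, then $I^-$ ends in the last letter of $J$, and $J^-$ ends in the last
letter of $I$.
\end{quote}
This is clear if $I^-=J^-$. Otherwise $I^-$ is obtained from $J$ by deleting a letter other
than the last, and symmetrically. This gives the second statement, and shows that
the pair $I^-,J^-$ satisfies the same hypotheses. The first statement follows by
induction.

\begin{lemma}\label{lem:qsym}
Let $n\ge4$. If $A$ is of type \QSym\ up to degree $n-1$, then it is so up to degree $n$.
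\end{lemma}

\begin{proof}
In degrees less than $n$, let $S_U$ be the simple module with character $F_U$. Let $L$ be a
simple $A_n$-module. The composition factors of its restriction $\Res L$ to $A_{n-1}$ are
the $S_{I^-}$, one for each weight $I$. Suppose that $S_U$ is a submodule or a quotient of
$\Res L$. Then $L$ occurs in $S_U\beta$ by Lemma~\ref{lem:basic}. By Lemma~\ref{lem:mult} and
\eqref{eq:pieri}, the weights of $L$ are distinct, and $U\prec I$ for every weight $I$.

Suppose that $\dim L\ge2$. Choose a simple submodule $S_U$ of $\Res L$ and a simple quotient
$S_V$ of $(\Res L)/S_U$. There are distinct weights $I,J$ with $I^-=U$ and $J^-=V$.

We claim that $U\ne V$. If not, both $U+$ and $U-$ are weights. Exchanging $+$ and $-$ is an
automorphism of the algebra \QSym, so we may assume that $U=U'+$. The only word
$X\succ U$ ending in $-$ is $U-$. Hence $\bpi_{n-1}L$ is one-dimensional, and it is a
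submodule $S_{U'}\ot S_-$ for $A_{n-2}\ot A_2$. By Lemma~\ref{lem:basic}, $L$ occurs in
$S_{U'}S_-$, and so $F_{U'++}$ occurs in $F_{U'}F_-$. But every shuffle of words $u$ and $v$
has major index at least $\maj u+\maj v$, by Stanley's shuffle theorem \cite{Sta}. This
gives $\maj(U'{+}{+})\ge\maj(U')+1$, which is false.

So $U\neq V$. By $(*)$, and after exchanging the names $I$ and $J$ if necessary, $I$ ends in
$+-$ and $J$ ends in $-+$. Every weight $X$ satisfies $X\succ I^-$ and $X\succ J^-$. If $X$ ends
in $-$, the first condition forces $X=I$. If it ends in $+$, the second forces $X=J$. Thus
$\ch L=F_I+F_J$, and $L$ occurs in both $S_{I^-}\beta$ and $S_{J^-}\beta$.

We have shown that a simple module of any dimension which has $I$ as a weight occurs in
$S_{I^-}\beta$. Since \eqref{eq:pieri} is multiplicity free, no word is a weight of two
different simple modules.

Return to $L$ with weights $I$ and $J$. For every $X\prec I$, the module $S_X\beta$ has weight
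$I$. It therefore has $L$ as a composition factor, and so $X\prec J$. Deleting any letter of
$I$ other than the last gives such an $X$ ending in $-$, and then necessarily $X=J^-$. All
these deletions give the same word, so $I^-$ is constant. Hence $I={+}\cdots{+}{-}$ and
$J^-={+}\cdots{+}{-}$. By symmetry $J^-$ is also constant. This is impossible, since it has
length $n-2\ge2$.

Therefore all simple $A_n$-modules are one-dimensional, and they have distinct
characters $F_I$. Every $I$ arises, because $\ch\beta^n=p_1^n$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:gen}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $A_2$ is semisimple, and let $\phi\colon H(q)\to A$ be the morphism of
Proposition~\ref{prop:ss}. If $q\ne0$, it is an isomorphism by
Proposition~\ref{prop:iso}. If $q=0$, then Lemmas~\ref{lem:three}--\ref{lem:qsym} show that
$\phi^*$ is an isomorphism of Hopf algebras from $G(A)$ onto \Sym\ or \QSym, with the stated
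effect on simple modules. By duality, $K(A)$ is \Sym\ with the Schur basis or \NSym\ with
the ribbon basis. This proves (1). Part (2) follows from
Propositions~\ref{prop:minus} and~\ref{prop:iso}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
The listed towers are Hopf and generated in degree two, and each has the Hopf algebras
and bases of some $H(a,b)$. Conversely, let $A$ be generated in degree two.
Section~\ref{sec:rel} gives a morphism to $A$ from one of the listed towers, which is
bijective in degree two. It is therefore surjective, and it is bijective by
\eqref{eq:dim}.

In $H(a,b)$ there is a nonscalar element $T$ of degree two satisfying the braid
relation. Consider $N(c)$ with $c\ne1$, or $H^-$ with $c=-1$. A nonscalar element of degree
two has the form $\tau=sx+t$, where $x$ is $T_1$ or $T_1+1$ respectively, and $s\ne0$. In the
standard basis in degree three, the coefficient of $T_1T_2T_1$ in
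$\tau_1\tau_2\tau_1-\tau_2\tau_1\tau_2$ is $s^3c(1-c)\neq0$. So these towers are not isomorphic to any
$H(a,b)$.

Finally we describe the semisimple example. Let $B^{\ot n}$ be the type $A$ crystal of
words of length $n$ in the positive integers; see \cite{BS}. Its connected components
are copies of the pairwise non-isomorphic crystals $B(\lambda)$, $\lambda\vdash n$, which have no
nontrivial automorphisms. The product $B(\mu)\ot B(\nu)$ contains $c^\lambda_{\mu\nu}$ copies of
$B(\lambda)$, where $c^\lambda_{\mu\nu}$ is the Littlewood--Richardson coefficient.

Let $C_n$ be the span of the isomorphisms between components, extended by zero to
linear operators on the vector space with basis $B^{\ot n}$. This is a product of matrix
algebras, one for each $\lambda$. The tensor product of operators gives injective
homomorphisms $C_m\ot C_n\to C_{m+n}$, and makes $C$ a tower. The simple module indexed by
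$\lambda$ has as a basis the embeddings of $B(\lambda)$ in $B^{\ot|\lambda|}$, so its restriction
multiplicities are the $c^\lambda_{\mu\nu}$. By Frobenius reciprocity, $K(C)=G(C)=\Sym$, and $C$ is a
Hopf tower. The algebra $C_2$ is spanned by the projections onto the two components of
$B^{\ot2}$. Its two copies in $C_3$ are thus diagonal in the basis of words, and they
generate a commutative subalgebra. As $C_3$ is not commutative, $C$ is not generated in
degree two. So it is not isomorphic to any $H(a,b)$.
\end{proof}

\begin{remark}
The tower $C$ shows that the second alternative in Theorem~\ref{thm:main}(1) cannot be
improved to an isomorphism with a Hecke tower. In all the counterexamples above, each
individual algebra is isomorphic to a two-parameter Hecke algebra. It is the external
multiplication that differs.
\end{remark}

\begin{remark}\label{rem:open}
If all the $A_n$ are local, then $K(A)=\mathbb Z[\alpha]$ with basis the powers of $\alpha$, as for
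the nilCoxeter tower, and the weak version holds. Otherwise let $n$ be the first degree
in which $A_n$ is not local. Every projective $A_n$-module is free over the local
algebras $A_k\ot A_{n-k}$ for $0<k<n$. So its dimension is divisible by
$n!/\gcd_{0<k<n}\binom nk$. Since $A_n$ is a decomposable module, this greatest common
divisor exceeds one, and so $n$ is a prime power. A counterexample to the weak version
would therefore have $A_2\cong\C[x]/(x^2)$, only one-dimensional simple $A_3$-modules, a
generator in degree greater than two, and a first non-local algebra in a prime power
degree $n\geq3$. We do not know whether such a tower exists.
\end{remark}

\end{document}
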